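\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
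\newcommand{\Char}{\operatorname{char}}
\newcommand{\Vdm}{\operatorname{Vdm}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gw}[1]{\langle #1\rangle}

\begin{document}
\title{B\'ezoutians and a Hopf degree theorem for polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multivariate B\'ezoutian is a complete homotopy invariant. For $n,d\geq 2$, two endomorphisms of $\A^n_k$ with $d$ zeros each, counted with multiplicity, are joined by a polynomial homotopy in which no zero escapes to infinity if and only if their B\'ezoutian forms agree in $\GW(k)$. A single homotopy suffices, and no variables or zeros have to be added. The field $k$ can be any field of characteristic not $2$ or any perfect field. This extends Cazanave's classification of rational functions to all dimensions. In characteristic not $2$, we show more generally that the B\'ezoutian is the only obstruction to prescribing finitely many jets of a homotopy.
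\end{abstract}
\maketitle

\section{Introduction}
Hopf's theorem says that two self-maps of a sphere with the same degree can be deformed into each other. Morel~\cite{Morel} proved an analogue in $\A^1$-homotopy theory, with a degree that takes values in the Grothendieck--Witt ring $\GW(k)$. Morel's theorem concerns morphisms in a localized category, and it does not produce an algebraic family connecting two maps of the same degree. In dimension $1$, Cazanave~\cite{Cazanave} showed that the B\'ezoutian \emph{computes} the degree of a rational function, and also that it \emph{classifies} rational functions up to chains of algebraic homotopies. Brazelton, McKean, and Pauli~\cite{BMP} extended the first statement to endomorphisms of $\A^n_k$. In this paper we extend the second.

Let $k$ be a field and write $x=(x_1,\ldots,x_n)$. The topological degree of a map $\mathbb{R}^n\to\mathbb{R}^n$ is invariant under homotopies in which no zero escapes to infinity. The algebraic version of this condition is finiteness.

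\begin{definition}\label{def:homotopy}
A \emph{system} over a noetherian ring $R$ is a row $f=(f_1,\ldots,f_n)\in R[x]^n$ such that $Q_f:=R[x]/(f_1,\ldots,f_n)$ is a finite $R$-module. A \emph{homotopy} is a system $F(t,x)$ over $k[t]$. It \emph{joins} $F(0,x)$ to $F(1,x)$.
\end{definition}

A system over $k$ is thus a map $\A^n_k\to\A^n_k$ with isolated zeros. The module $Q_f$ is always projective, and we call its rank the \emph{rank} of $f$. For a system over $k$, write $f_i(X)-f_i(Y)=\sum_j\Delta_{ij}\cdot(X_j-Y_j)$. The image of $\det(\Delta_{ij})$ in $Q_f\otimes_kQ_f$ is the \emph{B\'ezoutian} of $f$. Its coefficients in a basis of $Q_f$ form a non-degenerate symmetric matrix, whose class in $\GW(k)$ we denote by $\beta_f$. If $\Char k\neq2$, then $\beta_f$ is the $\A^1$-degree of $f$ by \cite[Theorem~1.2]{BMP}.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $k$ be a field, assumed perfect if $\Char k=2$. Let $f,g:\A^n_k\to\A^n_k$ be systems of rank $d$.
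\begin{enumerate}
\item If $d\neq1$, then a homotopy joins $f$ to $g$ if and only if $\beta_f=\beta_g$ in $\GW(k)$.
\item If $d=1$, then a homotopy joins $f$ to $g$ if and only if the Jacobian determinants of $f$ and $g$ at their unique zeros are equal.
\item The class of every non-degenerate symmetric bilinear form over $k$ is the B\'ezoutian class of a system in $n$ variables.
\end{enumerate}
\end{theorem}

For example, every system of $n\ge2$ complex polynomials in $n$ variables with exactly $d\geq2$ solutions, counted with multiplicity, is joined to $(x_1^d-1,x_2,\ldots,x_n)$ by a polynomial family that has exactly $d$ solutions for \emph{every} $t\in\mathbb{C}$. The theorem also shows that being joined by a single homotopy is a transitive relation, although algebraic homotopies cannot in general be concatenated.

We deduce Theorem~\ref{thm:main} from an interpolation statement, in which the fibers at $0$ and $1$ are replaced by arbitrary jets at finitely many closed points.

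\begin{theorem}\label{thm:interpolation}
Let $\Char k\neq2$ and $n,d\geq2$. Let $\pi\in k[t]$ be non-constant, and let $f$ be a system of rank $d$ over $k[t]/(\pi)$. The following are equivalent.
\begin{enumerate}
\item There is a homotopy $F$ with $F\equiv f\bmod\pi$.
\item There is a non-degenerate symmetric bilinear space $W$ over $k$ such that, for each prime $\fp$ dividing $\pi$, the B\'ezoutian form of $f\bmod\fp$ is isomorphic to $W\otimes_kk[t]/\fp$.
\end{enumerate}
When these hold, $F$ can be chosen so that $Q_F$ is generically \'etale over $k[t]$.
\end{theorem}

\begin{remark}
A generic perturbation of $f$ is not a homotopy, because it gains or loses zeros at special values of $t$. This is the main difficulty, and it is most serious at non-reduced zeros, which can be arbitrary complete intersection singularities. Our approach is to hold the bilinear form fixed and to vary the multiplication. The algebra $Q_f$ is then encoded by $n$ commuting self-adjoint operators and a cyclic vector. We prove a strong approximation theorem for such data, which turns formal deformations at $t=0$ and $t=1$ into a family over the whole line. Equations for this family are found at the very end.
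\end{remark}

\subsection{Outline}
Section~\ref{sec:notation} collects the results that we quote. In Section~\ref{sec:jacobi} we study one self-adjoint operator with a cyclic vector, and in Section~\ref{sec:approx} we prove the approximation theorem. Section~\ref{sec:equations} shows that the resulting families are cut out by $n$ equations with prescribed reductions. We prove Theorems~\ref{thm:main} and~\ref{thm:interpolation} in Section~\ref{sec:proof}, where we also give a normal form for each homotopy class. Section~\ref{sec:examples} contains examples. In Section~\ref{sec:spheres} we compute the naive homotopy classes of maps $(\PP^1)^{\wedge n}\to\A^n/(\A^n\smallsetminus0)$ and show that they group complete to $\GW(k)$.

\subsection{Background}
Cazanave's theorem~\cite[\S3]{Cazanave} classifies pointed endomorphisms of $\PP^1_k$, up to chains of naive homotopies, by the stable class of the B\'ezoutian together with the resultant. These classes form a monoid whose group completion is the group of $\A^1$-homotopy classes. Brazelton and Hornslien~\cite{BH} examined the analogous statement for the spheres $\A^n\smallsetminus0$ and found that it fails, since too few forms occur as the degree of a map with a single zero. Theorem~\ref{thm:main} shows that the classification does hold once the zeros are allowed to move.

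The closest positive results that we know in higher dimensions are stable ones. A system is an example of a framed correspondence in the sense of Voevodsky; see \cite{GP,EHKSY}. Neshitov~\cite{Neshitov} in characteristic $0$, and Druzhinin--Kylling~\cite{DK} over perfect fields of odd characteristic, identified the group of stable classes of framed correspondences with $\GW(k)$. Ormsby~\cite{Ormsby} recently gave a proof based on the Scheja--Storch form and Cazanave's theorem. These results connect two correspondences of equal degree only after adding variables and zeros. They use chains of homotopies, with equations defined on an \'etale neighborhood of the zero locus. The moving lemmas on which they rest, like that of \cite{BEHKSY}, introduce additional zeros. Theorem~\ref{thm:main} needs none of these modifications, and its proof does not use the stable results.

Several of our ingredients are adapted from earlier work. The concatenation in Section~\ref{sec:jacobi} is an operator version of Cazanave's addition of rational functions, and the reduction to binary forms by a chain lemma follows his argument. The approximation step is modeled on the proof of strong approximation for $\SL_n$ by elementary matrices; see \cite{AFKKZ,CZ} for related uses of additive group actions and affine lines. Section~\ref{sec:equations} adapts constructions of Serre~\cite{Serre2}, Mohan Kumar~\cite{MK}, and Mandal~\cite{Mandal}.

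\section{Notation and conventions}\label{sec:notation}
Throughout, $n\geq2$. Rings are commutative and noetherian. Let $Q$ be a finite projective $R$-algebra. A linear form $\eta:Q\to R$ is \emph{dualizing} if $\Phi_\eta(a,b):=\eta(ab)$ is unimodular, or equivalently if $\eta$ generates the $Q$-module $\Hom_R(Q,R)$.

We call an ideal $I\subset R[x]$ \emph{finite syntomic} if $Q=R[x]/I$ is finite and flat over $R$ and $I$ is generated by a regular sequence locally along $V(I)$. In this case $I/I^2$ is a projective $Q$-module of rank $n$. The ideal of a system is finite syntomic. If $Q$ is finite and flat and its fibers over closed points are local complete intersections, then $I$ is finite syntomic. For these facts see \cite[Tag~00SK]{stacks}.

\begin{proposition}[Duality]\label{prop:duality}
For a finite syntomic ideal $I\subset R[x]$ with quotient $Q$, there is a $Q$-linear isomorphism
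\[\Hom_Q\bigl(\textstyle\bigwedge^n(I/I^2),Q\bigr)\cong\Hom_R(Q,R)\]
compatible with base change. It gives a bijection between generators $\theta$ of $\bigwedge^n(I/I^2)$ and dualizing forms on $Q$. For a system $f$, let $\eta_f$ be the form corresponding to $f_1\wedge\cdots\wedge f_n$. If $R$ is a field, then $\Phi_{\eta_f}$ is isomorphic to the B\'ezoutian form of $f$.
\end{proposition}

The isomorphism is that of \cite[III.7--III.9]{RD}. With the usual choice of sign, $\eta_f$ is the form of Scheja--Storch \cite[\S3]{SS}; see \cite[\S2]{BW}. The last assertion is then \cite[Lemma~4.4 and \S5.1]{BMP}.

We also use the following theorems.
\begin{itemize}
\item \emph{Harder} \cite[VII.3.13]{Lam}. If $\Char k\neq2$, then every unimodular symmetric bilinear form over $k[t]$ is extended from $k$.
\item \emph{Quillen--Suslin} \cite[Theorems~3 and~4]{Quillen}. Finitely generated projective modules over a polynomial ring over a field are free. For any ring $A$, a finitely generated projective $A[X]$-module that becomes free after inverting a monic polynomial is free.
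\item \emph{Serre and Bhatwadekar--Roy} \cite{Serre1,BR}. For $m\geq0$, a finitely generated projective $A[x_1,\ldots,x_m]$-module of rank greater than $\dim A$ has a free summand of rank one. Hence if $\dim A\leq1$, every such module of constant rank with trivial determinant is free.
\end{itemize}

\section{Jacobi pairs}\label{sec:jacobi}
Let $(V,b)$ be a non-degenerate symmetric bilinear space of dimension $d$ over a field $K$ of any characteristic. For $y,z\in V$, we write $y\otimes z$ for the operator $u\mapsto b(z,u)y$. Its adjoint is $z\otimes y$.

\begin{definition}
A \emph{cyclic pair} $(T,v)$ consists of a self-adjoint operator $T$ and a vector $v$ such that
\[\delta(T,v):=v\wedge Tv\wedge\cdots\wedge T^{d-1}v\in\textstyle\bigwedge^dV\]
is non-zero. We let $V_m$ be the span of $v,\ldots,T^{m-1}v$. We let $v^*$ be the vector that is orthogonal to $V_{d-1}$ and satisfies $b(v^*,T^{d-1}v)=1$. A \emph{Jacobi pair} is a cyclic pair for which every $V_m$ is non-degenerate.
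\end{definition}

Suppose that $V=W_1\perp\cdots\perp W_r$ with $\dim W_i=d_i>0$, and that $(S_i,w_i)$ is a cyclic pair on $W_i$. The \emph{concatenation} of these pairs is
\begin{equation}\label{eq:concat}
T=\bigoplus_{i=1}^rS_i+\sum_{i=1}^{r-1}\bigl(w_{i+1}\otimes w_i^*+w_i^*\otimes w_{i+1}\bigr),\qquad v=w_1.
\end{equation}

\begin{lemma}\label{lem:concat}\hfill
\begin{enumerate}
\item The concatenation is a cyclic pair. The basis $v,Tv,\ldots,T^{d-1}v$ is obtained from
\[w_1,S_1w_1,\ldots,S_1^{d_1-1}w_1,\ w_2,S_2w_2,\ldots,S_r^{d_r-1}w_r\]
by a unitriangular matrix. In particular, $\delta(T,v)=\delta(S_1,w_1)\wedge\cdots\wedge\delta(S_r,w_r)$.
\item Conversely, let $(T,v)$ be a cyclic pair, and let $0=m_0<\cdots<m_r=d$ be such that each $V_{m_i}$ is non-degenerate. Let $\pr_i$ be the orthogonal projection onto $W_i:=V_{m_i}\cap V_{m_{i-1}}^\perp$. Then $S_i:=\pr_iT|_{W_i}$ and $w_i:=\pr_i(T^{m_{i-1}}v)$ are cyclic pairs whose concatenation is $(T,v)$.
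\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in W_i$, formula \eqref{eq:concat} reads
\[Tz=S_iz+b(w_i^*,z)w_{i+1}+b(w_i,z)w_{i-1}^*,\]
where terms with an index out of range are omitted. So $T$ sends each vector of the list, except the last, to the next vector plus a combination of the vectors preceding that one. This proves (1).

For (2), we claim that
\[S_i^mw_i\equiv T^{m_{i-1}+m}v\mod V_{m_{i-1}+m}\qquad(0\leq m<d_i).\]
This is clear for $m=0$. If it holds for $m$, then $TS_i^mw_i\equiv T^{m_{i-1}+m+1}v$ modulo $V_{m_{i-1}+m+1}$. When $m+1<d_i$, the vector $TS_i^mw_i$ therefore lies in $V_{m_i}$, so it differs from its projection $S_i^{m+1}w_i$ by an element of $V_{m_{i-1}}$. This proves the claim, and it follows that $(S_i,w_i)$ is cyclic. When $m+1=d_i$, we get $TS_i^mw_i\equiv w_{i+1}$ modulo $V_{m_i}$. Thus $T$ and the concatenation have the same blocks $W_i\to W_j$ for $j\geq i$. Both operators are self-adjoint, so they are equal.
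\end{proof}

Let $e=(e_1,\ldots,e_d)$ be an orthogonal basis and let $a\in K^d$. We write $J(e,a)$ for the concatenation of the pairs $(a_i,e_i)$ on the lines $Ke_i$. Its operator is a tridiagonal (Jacobi) matrix. By Lemma~\ref{lem:concat}, the Jacobi pairs are exactly the pairs $J(e,a)$, and $\delta(J(e,a))=e_1\wedge\cdots\wedge e_d$.

We will also use diagonal operators. For $z,c\in K^d$, let $T_ze_i=z_ie_i$ and $v_c=\sum c_ie_i$. Writing $\Vdm$ for the Vandermonde determinant, we have
\begin{equation}\label{eq:vdm}
\delta(T_z,v_c)=\Vdm(z)\,c_1\cdots c_d\;e_1\wedge\cdots\wedge e_d.
\end{equation}
By the Cauchy--Binet formula, the Gram determinant of $v_c,T_zv_c,\ldots,T_z^{m-1}v_c$ is
\begin{equation}\label{eq:gram}
\sum_{\substack{H\subset\{1,\ldots,d\}\\|H|=m}}\Vdm(z_H)^2\prod_{i\in H}c_i^2\,b(e_i,e_i).
\end{equation}

The next lemma is Witt's chain lemma with determinants taken into account. See \cite{RS} for chain lemmas that allow characteristic $2$. We include a proof of the version that we need.

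\begin{lemma}\label{lem:chain}
Let $K$ be infinite, and let $e,e'$ be orthogonal bases of $V$ with $e_1\wedge\cdots\wedge e_d=e'_1\wedge\cdots\wedge e'_d$. Then one can pass from $e$ to $e'$ in finitely many steps, each of which replaces two adjacent vectors by an orthogonal basis of their span with the same wedge product.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Since $(e_j,e_{j+1})\mapsto(e_{j+1},-e_j)$ is a step, we may reorder the basis up to sign and operate on any two vectors. Put $q(z)=b(z,z)$. Among the bases that can be reached from $e$, choose one in which $e_1'$ has the least number $r$ of non-zero components, and write $e'_1=y_1+\cdots+y_r$ as the sum of these components.

Suppose that $r\geq2$. If $q(y_i)+q(y_j)\neq0$ for some $i\neq j$, then $y_i+y_j$ belongs to an orthogonal basis of the span of $y_i,y_j$, and we can scale the other basis vector to preserve the wedge product. This merges two components and lowers $r$. Hence all the sums $q(y_i)+q(y_j)$ vanish. Since $q(e_1')\neq0$, it follows that $r\geq3$, that $\Char K=2$, and that all the $q(y_i)$ have the same value $c\ne0$.

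If $r=d$, then $q(\sum z_iy_i)=c(\sum z_i)^2$ vanishes on the orthogonal complement of $e'_1$. This contradicts $q(e_2')\neq0$. So some basis vector $u$ is orthogonal to every $y_i$. Choose $\mu\neq0$ with $q(y_1+\mu u)\neq0$, and pass to an orthogonal basis of the span of $y_1,u$ that contains $y_1+\mu u$. Since $y_1$ is neither proportional nor orthogonal to $y_1+\mu u$, it splits into two non-zero components $y'$ and $y''$. Then $q(y')+c=q(y'')\neq0$ and $q(y'')+c=q(y')\neq0$. We can therefore merge $y'$ with $y_2$ and $y''$ with $y_3$. This leaves $r-1$ components, a contradiction.

Thus $r=1$. After reordering, and scaling two vectors by inverse scalars, the first basis vector is $e'_1$. Now apply the inductive hypothesis to its orthogonal complement.
\end{proof}

\section{Approximation}\label{sec:approx}
From now on, $d\geq2$ and $V$ has an orthogonal basis. A \emph{configuration} is a tuple $\xi=(T_1,\ldots,T_n;v)$ of commuting self-adjoint operators and a vector. Configurations are the points of a closed subscheme $\cX$ of the affine space $\End(V)^n\times V$. If $(T_1,v)$ is cyclic, then $T_i=P_i(T_1)$ for unique polynomials $P_i$ of degree less than $d$. We call $\xi$ a \emph{Jacobi configuration} if $(T_1,v)$ is a Jacobi pair.

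\subsection{Moves}
We define two kinds of morphisms $m:U\times\A^1\to U$, where $U\subset\cX$ is open and $m(\xi,0)=\xi$. We refer to both kinds as \emph{moves}. In each case $m(-,-\lambda)$ is inverse to $m(-,\lambda)$.

A \emph{shear} has domain $U=\cX$. For some $i\neq j$ and $\ell\geq0$, it replaces $T_i$ by $T_i+\lambda T_j^\ell$.

For $1\leq j<d$, a \emph{binary move} at $j$ has domain
\[U_j=\{\xi:\ (T_1,v)\text{ is cyclic and }V_i\text{ is non-degenerate for all }i\neq j\}.\]
For $\xi\in U_j$, Lemma~\ref{lem:concat} writes $(T_1,v)$ as a concatenation of pairs on $d-2$ lines and of a pair $(S,w)$ on the plane $V_{j+1}\cap V_{j-1}^\perp$. Put $w'=Sw$ and $c=b(Sw',w')$. In the basis $w,w'$, the form $b(S-,-)$ has the matrix
\[\begin{pmatrix}b(w,w')&b(w',w')\\ b(w',w')&c\end{pmatrix}.\]
Conversely, for any basis $w,w'$ of the plane and any scalar $c$, this matrix defines a self-adjoint $S$ with $Sw=w'$. The three binary moves at $j$ replace $(w,w',c)$ by
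\[(w+\lambda w',\,w',\,c),\qquad(w,\,w'+\lambda w,\,c),\qquad(w,\,w',\,c+\lambda).\]
They keep the pairs on the lines and the polynomials $P_2,\ldots,P_n$ fixed.

The decomposition of $(T_1,v)$ is given by regular functions on $U_j$. The Gram determinant of $w,w'$ does not depend on $\lambda$, so the new $S$ and $w^*$ are polynomial in $\lambda$. Hence binary moves are morphisms. By Lemma~\ref{lem:concat}, they preserve $U_j$ and $\delta(T_1,v)$.

\begin{proposition}\label{prop:transitive}
Over a complete discretely valued field $K$, any two Jacobi configurations are related by a finite sequence of moves.
\end{proposition}
\begin{proof}
Using shears, we subtract $P_i(T_1)$ from $T_i$ for each $i>1$. So it is enough to consider configurations $(T,0,\ldots,0;v)$, which we identify with pairs $(T,v)$.

Elementary matrices generate $\SL_2(K)$, so the binary moves at $j$ can replace $(S,w)$ by any cyclic pair on the same plane with the same $\delta$. For $J(e,a)$, the pair $(S,w)$ is $J((e_j,e_{j+1}),(a_j,a_{j+1}))$. We can thus change $a_j$ and $a_{j+1}$ arbitrarily and perform any step of Lemma~\ref{lem:chain} on $e$. It follows that Jacobi pairs with the same $\delta$ are related.

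Now let $\delta,\delta'\in\bigwedge^dV$ be non-zero. It remains to find two related Jacobi pairs with these invariants. Fix an orthogonal basis $e$ and distinct scalars $z_2,\ldots,z_d$. As a polynomial in $z_1$, the determinant $\Vdm(z)$ has a simple root at $z_2$. By Hensel's lemma it takes all sufficiently small values. We can therefore choose $z,z'\in K^d$ with non-zero Vandermonde determinants such that $\Vdm(z')\,\delta=\Vdm(z)\,\delta'$. By \eqref{eq:vdm}, there is $\gamma\in K^\times$ such that
\[\delta(T_z,v_c)=\delta\quad\text{and}\quad\delta(T_{z'},v_c)=\delta'\qquad\text{whenever }c_1\cdots c_d=\gamma.\]
Substitute $c_d=\gamma/(c_1\cdots c_{d-1})$ in \eqref{eq:gram}. For $0<m<d$, distinct subsets $H$ give distinct Laurent monomials in $c_1,\ldots,c_{d-1}$, each with a non-zero coefficient. As $K$ is infinite, we can choose $c$ so that both $(T_z,v_c)$ and $(T_{z'},v_c)$ are Jacobi pairs. Each of $T_z$ and $T_{z'}$ is a polynomial in the other, so shears in the first two operators give
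\[(T_z,0)\rightsquigarrow(T_z,T_{z'})\rightsquigarrow(T_{z'},T_{z'})\rightsquigarrow(T_{z'},0).\qedhere\]
\end{proof}

\subsection{The approximation theorem}
Let $R$ be a principal ideal domain with fraction field $K$. For a non-zero prime $\fp$, let $R_\fp$ and $K_\fp$ be the completions. Let $L=R^d$ carry a diagonal form with unit entries, and put $V=L\otimes K$ and $L_\fp=L\otimes R_\fp$.

We call $\xi\in\cX(K_\fp)$ \emph{good} if the $T_i$ preserve $L_\fp$ and there is an operator $T\in R_\fp[T_1,\ldots,T_n]$ such that $v,Tv,\ldots,T^{d-1}v$ is a basis of $L_\fp$. In this case $R_\fp[T_1,\ldots,T_n]=R_\fp[T]$, because an operator commuting with $T$ is determined by its value on $v$. The good configurations form a subset $\Omega_\fp\subset\cX(K_\fp)$ that is open in the $\fp$-adic topology.

\begin{theorem}\label{thm:approx}
Let $\Sigma$ be a finite set of non-zero primes of $R$. For each $\fp\in\Sigma$, let $\xi_\fp\in\cX(K_\fp)$ be a Jacobi configuration. Then there are configurations $\xi\in\cX(K)$ that are good at every prime outside $\Sigma$ and arbitrarily close to $\xi_\fp$ for every $\fp\in\Sigma$.
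\end{theorem}
\begin{proof}
Let $\Gamma\subset\cX(K)$ be the set of configurations that are good outside $\Sigma$, and let $C$ be its closure in $\prod_{\fp\in\Sigma}\cX(K_\fp)$. If $e$ is the standard basis of $L$, then $J(e,0)$, with $T_2=\cdots=T_n=0$, is a Jacobi configuration in $\Gamma$. By Proposition~\ref{prop:transitive} over each $K_\fp$, it suffices to prove that $C$ is stable under applying a move in one factor.

Let $(\zeta_\fp)\in C$ and $\fq\in\Sigma$. Let $m$ be a move whose domain $U$ contains $\zeta_\fq$, and let $\lambda_\fq\in K_\fq$. Fix an open neighborhood $N_\fq$ of $m(\zeta_\fq,\lambda_\fq)$, and open neighborhoods $N_\fp$ of $\zeta_\fp$ for the other $\fp\in\Sigma$. Since $U(K_\fq)$ is open and $m$ is continuous, there is $\xi\in\Gamma\cap U(K)$ with
\[m(\xi,\lambda_\fq)\in N_\fq\qquad\text{and}\qquad m(\xi,0)=\xi\in N_\fp\quad(\fp\in\Sigma\smallsetminus\{\fq\}).\]

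There is a finite set $\Sigma'\supset\Sigma$ such that $m(\xi,R_\fp)\subset\Omega_\fp$ for all $\fp\notin\Sigma'$. For a shear we can take $\Sigma'=\Sigma$, since a shear with parameter in $R_\fp$ does not change $R_\fp[T_1,\ldots,T_n]$. For a binary move, the coordinates of $m(\xi,\lambda)$ are polynomials in $K[\lambda]$, and $\delta(T_1,v)$ is non-zero and independent of $\lambda$. At all but finitely many primes these polynomials have integral coefficients and $\delta(T_1,v)$ generates $\bigwedge^dL_\fp$. At such primes the definition of goodness is satisfied with $T=T_1$.

By the Chinese remainder theorem, there is $\lambda\in K$ that is integral outside $\Sigma'$, as close as we like to $\lambda_\fq$ at $\fq$, and as close as we like to $0$ at the other primes of $\Sigma'$. For $\fp\in\Sigma'\smallsetminus\Sigma$, the set $\Omega_\fp$ is an open neighborhood of $\xi=m(\xi,0)$. We can thus arrange that $m(\xi,\lambda)$ lies in $\Gamma$ and in $N_\fp$ for every $\fp\in\Sigma$.
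\end{proof}

\section{Global equations}\label{sec:equations}
In this section $k$ is any field, $R=k[t]$, and $\pi\in R$ is non-zero. We allow $\pi=1$. A bar denotes reduction modulo $\pi$.

\begin{lemma}\label{lem:SL}
The map $\SL_n(R[x])\to\SL_n(\bar R[x])$ is surjective.
\end{lemma}
\begin{proof}
We may assume that $\bar R\neq0$. The ring $D=R\times_{\bar R}R$ is noetherian of dimension $1$. Given $N\in\SL_n(\bar R[x])$, Milnor patching \cite[\S2]{Milnor} shows that
\[\{(u,u')\in R[x]^n\times R[x]^n:\ \bar u=N\bar u'\}\]
is a projective $D[x]$-module of rank $n$ with trivial determinant. It is free by the theorem of Bhatwadekar--Roy. A basis consists of the columns of two matrices $M_1,M_2\in\GL_n(R[x])$ with $\bar M_1=N\bar M_2$. Then $M_1M_2^{-1}$ lifts $N$. Its determinant lies in $k^\times$ and reduces to $1$, so it is $1$.
\end{proof}

\begin{proposition}\label{prop:equations}
Let $I\subsetneq R[x]$ be a finite syntomic ideal. Let $f\in\bar R[x]^n$ generate $\bar I$, and let $\theta$ be a generator of $\bigwedge^n(I/I^2)$ that reduces to $f_1\wedge\cdots\wedge f_n$. Then $I$ is generated by a row $F\in R[x]^n$ with $\bar F=f$ and $F_1\wedge\cdots\wedge F_n=\theta$.
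\end{proposition}
\begin{proof}
Put $Q=R[x]/I$. By Lemma~\ref{lem:SL}, it suffices to find generators $F$ with wedge product $\theta$ such that $\bar F\in f\cdot\SL_n(\bar R[x])$.

\emph{The case $n=2$.} We use Serre's construction \cite{Serre2}. The ideal $I$ has projective dimension $1$, and $\Ext^1_{R[x]}(I,R[x])\cong\Hom_Q(\bigwedge^2(I/I^2),Q)$. The generator dual to $\theta$ defines an extension
\[0\to R[x]\to P\to I\to0\]
in which $P$ is projective of rank $2$, and hence free. A basis of $P$ maps to generators $F_1,F_2$ of $I$. The kernel is generated by the Koszul relation, so the class of the extension is dual to $cF_1\wedge F_2$ for some $c\in R[x]^\times$. After rescaling $F_1$, we have $F_1\wedge F_2=\theta$.

Write $\bar F=fM$ for a matrix $M$ over $\bar R[x]$. Comparing wedge products gives $\det M\equiv1\bmod\bar I$. Adding $(-f_2,f_1)^{T}(a,b)$ to $M$ preserves $fM$ and adds $b\bar F_1-a\bar F_2$ to $\det M$. Since $\bar F$ generates $\bar I$, we can arrange that $\det M=1$.

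\emph{The case $n\geq3$.} We proceed in three steps.

\emph{Step 1: a monic first entry.} The reduction of $f_2$ at each prime of $\bar R$ is non-zero, since $f$ defines a non-empty finite scheme there. After a substitution $x_i\mapsto x_i+x_n^{r_i}$ for $i<n$, each of these reductions has a constant leading coefficient in $X:=x_n$. Put $A=R[x_1,\ldots,x_{n-1}]$. Since $\bar R$ is artinian, $\bar R[x]/(f_2)$ is finite over $\bar A$, so some multiple of $f_2$ is monic in $X$. By adding a multiple of $f_2$ to $f_1$, we may assume that $f_1$ is monic in $X$ of some degree $N\geq2\operatorname{rank}Q$.

The ring $Q$ has dimension $1$, so $I/I^2$ is free. Choose a basis with wedge product $\theta$. Its reduction differs from $f$ by a matrix in $\SL_n(\bar Q)$. As $\bar Q$ is artinian, this matrix is a product of elementary matrices and lifts to $\SL_n(Q)$. We may thus assume that the basis reduces to $f$ in $\bar I/\bar I^2$. Lifting it to $I$ and correcting by elements of $I^2$, we obtain a row $h\in I^{\oplus n}$ with
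\begin{equation}\label{eq:h}
I=(h)+I^2,\qquad h_1\wedge\cdots\wedge h_n=\theta,\qquad\bar h=f.
\end{equation}
By the Cayley--Hamilton theorem, $I^2$ contains a polynomial $\mu$ that is monic of degree $N$ in $X$. Divide to get $h_1=q\mu+r$ with $\deg_Xr<N$. Since $f_1$ is monic of degree $N$, we have $\bar q=1$. Replacing $h_1$ by $\mu+r$ preserves \eqref{eq:h} and makes $h_1$ monic in $X$.

\emph{Step 2: general position.} Let $\mathfrak a=I\cap A$. Then $A/\mathfrak a\subset Q$ is finite over $R$, so $Y=V(\mathfrak a,h_1)\subset\Spec R[x]$ has dimension at most $1$. Let $Y^\circ=Y\smallsetminus V(\pi I)$. By prime avoidance \cite[Theorem~124]{Kaplansky}, we can add an element of $\pi I^2$ to $h_2$ so that $h_2$ vanishes at no generic point of $Y^\circ$. Then $h_2$ has finitely many zeros on $Y^\circ$. In the same way we arrange that $h_3$ vanishes at none of them. These changes preserve \eqref{eq:h}. Since $\bar h$ generates $\bar I$, we now have
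\begin{equation}\label{eq:position}
V(h)\cap V(\pi\mathfrak a)\subset V(I).
\end{equation}

By \eqref{eq:h} and Nakayama's lemma, there is $\epsilon\in I$ with $(1-\epsilon)I\subset(h)$. Put $I'=(h,1-\epsilon)$, so that $V(I')=V(h)\smallsetminus V(I)$. The ring $R[x]/I'$ is finite over $A$ because $h_1$ is monic. The image of $V(I')$ in $\Spec A$ is therefore $V(I'\cap A)$, and it misses $V(\pi\mathfrak a)$ by \eqref{eq:position}. So there are $s\in\pi\mathfrak a$ and $s'\in I'\cap A$ with $s+s'=1$.

\emph{Step 3: patching.} Since $s'I\subset(h)$, the row $h$ generates $I$ over $A_{s'}[X]$. Since $s\in I$, the row $(1,0,\ldots,0)$ generates $I$ over $A_s[X]$. Over $A_{ss'}[X]$ the row $h$ is unimodular, and its kernel becomes free after inverting the monic polynomial $h_1$. By Quillen--Suslin this kernel is free, so $h=(1,0,\ldots,0)\sigma$ for some $\sigma\in\SL_n(A_{ss'}[X])$.

Gluing along $\sigma$ gives a projective $R[x]$-module $P$ of rank $n$, a trivialization of $\det P$, and a surjection $P\to I$. The module $P$ is free. Choose a basis of determinant $1$, and let $F$ be its image in $I$. Then $F=hM$ with $M\in\SL_n(A_{s'}[X])$. Since $s'\equiv1$ both modulo $I$ and modulo $\pi$, we can reduce $M$ modulo either ideal. This gives $F_1\wedge\cdots\wedge F_n=\theta$ and $\bar F=f\bar M$ with $\bar M\in\SL_n(\bar R[x])$.
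\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:interpolation}}\label{sec:proof}
We first deform an arbitrary system, formally, to a Jacobi configuration.

\begin{lemma}\label{lem:local}
Let $O$ be a complete discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Let $N\geq1$, and let $f$ be a system of rank $d\geq2$ over $O/\varpi^N$. Then there are a finite free $O$-algebra $B$, algebra generators $y_1,\ldots,y_n$ of $B$, and a dualizing form $\eta$ on $B$ such that:
\begin{enumerate}
\item $(B,y,\eta)$ reduces to $(Q_f,x,\eta_f)$ modulo $\varpi^N$;
\item $B_K$ is \'etale over $K$;
\item the operators of multiplication by $y_1,\ldots,y_n$ and the vector $1$ form a Jacobi configuration on $(B_K,\Phi_\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $f$ to $\tilde f\in O[x]^n$, and put $G_i=\tilde f_i-c_i-\sum_ja_{ij}x_j$ for parameters $(c,a)$. Over $K$, the variety of triples $(x,c,a)$ with $G(x)=0$ is an affine space of dimension $n+n^2$, with coordinates $(x,a)$. The Jacobian $\det(\partial\tilde f_i/\partial x_j-a_{ij})$ is a non-zero function on it. Hence the zero locus of the Jacobian does not dominate the parameter space, which also has dimension $n+n^2$. Since $\varpi^NO$ is infinite, we can choose $c_i,a_{ij}\in\varpi^NO$ so that $K[x]/(G)$ is \'etale over $K$.

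Let $B$ be the quotient by $(G)$ of the $\varpi$-adic completion of $O[x]$. Then $B$ is complete and $B/\varpi^NB=Q_f$, so $B$ is finite over $O$ and is generated by the $x_i$. It is flat because $G$ is a regular sequence modulo $\varpi$ at each of its zeros. The algebra $B_K$ is a quotient of $K[x]/(G)$, so it is \'etale. Any lift $\eta$ of $\eta_f$ is dualizing.

As $K$ is infinite, there is $u\in B$ with $B_K=K[u]$. The polynomial $\mu\mapsto\delta(x_1+\mu u,1)$ has leading coefficient $\delta(u,1)\neq0$. So $y_1:=x_1+\mu u$ generates $B_K$ for some $\mu\in\varpi^NO$. Put $y_i=x_i$ for $i>1$. The $y_i$ generate $B$ by Nakayama's lemma.

Over an algebraic closure of $K$, the primitive idempotents form an orthogonal basis in which $y_1$ is diagonal with distinct eigenvalues. By \eqref{eq:gram}, the vectors $v$ for which $(y_1,v)$ is a Jacobi pair form a non-empty Zariski open set. This set meets the Zariski dense set $1+\varpi^NB$. For such a $v$, replace $\eta$ by $\eta(v^2\cdot-)$. This preserves (1) and (2) and gives (3).
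\end{proof}

\begin{proposition}\label{prop:lift}
Let $\pi\in k[t]$ be non-constant, and let $f$ be a system of rank $d\geq2$ over $k[t]/(\pi)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Char k\neq2$, and condition (2) of Theorem~\ref{thm:interpolation} holds;
\item[(b)] $k$ is perfect of characteristic $2$, and $\pi$ is squarefree.
\end{enumerate}
Then $f$ lifts to a homotopy $F$ such that $Q_F$ is generically \'etale over $k[t]$.
\end{proposition}
\begin{proof}
Let $R=k[t]$ and $K=k(t)$, and let $\Sigma$ be the set of primes dividing $\pi$. In case (a), let $W$ be the given space. In case (b), let $W=\gw{1,\ldots,1}$ have dimension $d$. In both cases $W$ has an orthogonal basis. Put $L=W\otimes_kR$ and $V=W\otimes_kK$.

\emph{Local families.} For each $\fp\in\Sigma$ we construct a lift $(B_\fp,y_\fp,\eta_\fp)$ over $R_\fp$ of $(Q_f,x,\eta_f)\otimes R_\fp/\pi$ that satisfies (2) and (3) of Lemma~\ref{lem:local}, together with an isometry
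\begin{equation}\label{eq:isometry}
(B_\fp,\Phi_{\eta_\fp})\otimes K_\fp\cong V\otimes K_\fp.
\end{equation}
In case (a), apply Lemma~\ref{lem:local} with $O=R_\fp$. The unimodular forms $\Phi_{\eta_\fp}$ and $L_\fp$ are isometric modulo $\fp$ by hypothesis. Since $2$ is invertible, Hensel's lemma shows that they are isometric. In case (b), we have $R_\fp=\kappa[[\varpi]]$ with $\kappa$ perfect. Apply Lemma~\ref{lem:local} with $N=1$ to the subring of squares $O=\kappa[[\varpi^2]]$, and extend scalars to $R_\fp$. The form has an orthogonal basis over the fraction field of $O$, because it carries a Jacobi pair. The diagonal entries are squares in $K_\fp$, which gives \eqref{eq:isometry}.

Through \eqref{eq:isometry}, the algebra $B_\fp$ becomes a unimodular lattice $\Lambda_\fp\subset V\otimes K_\fp$, and $(y_\fp;1)$ becomes a Jacobi configuration $\xi_\fp=(T_{\fp,1},\ldots,T_{\fp,n};v_\fp)$. For $\fp\notin\Sigma$ put $\Lambda_\fp=L_\fp$. Let $\Lambda\subset V$ be the $R$-lattice with completions $\Lambda_\fp$. It is unimodular.

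\emph{A global family.} By Theorem~\ref{thm:approx}, there is $(T_1,\ldots,T_n;v)\in\cX(K)$ that is good outside $\Sigma$ and satisfies
\begin{equation}\label{eq:close}
(T_i-T_{\fp,i})\Lambda_\fp\subset\pi\Lambda_\fp,\qquad v-v_\fp\in\pi\Lambda_\fp\qquad(\fp\in\Sigma).
\end{equation}
Each $T_{\fp,1}$ has a separable characteristic polynomial, so we may assume the same for $T_1$.

The $T_i$ preserve $\Lambda$, and $v\in\Lambda$. Let $Q=R[T_1,\ldots,T_n]\subset\End(\Lambda)$, and let $I$ be the kernel of the map $R[x]\to Q$ that sends $x_i$ to $T_i$. The map $Q\to\Lambda$, $a\mapsto av$, is surjective after completion at every prime. Outside $\Sigma$ this follows from goodness, and in $\Sigma$ it follows from \eqref{eq:close} and Nakayama's lemma. So the map is surjective, and since $Q$ is commutative it is also injective. Thus $Q$ is free of rank $d$, and $Q\otimes K=K[T_1]$ is \'etale.

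Define $\eta(a)=b(av,v)$. The elements of $Q$ are self-adjoint, so $\Phi_\eta(a,a')=b(av,a'v)$. As $\Lambda$ is unimodular, $\eta$ is dualizing. By \eqref{eq:close}, the module $\Lambda/\pi\Lambda=\prod_{\fp\in\Sigma}\Lambda_\fp/\pi\Lambda_\fp$, with its operators, its vector, and its form, is isomorphic to $(Q_f,x,1,\Phi_{\eta_f})$. It follows that $\bar I=(f)$ and $\bar\eta=\eta_f$.

\emph{Equations.} The fibers of $Q$ at primes of $\Sigma$ are complete intersections, since they are defined by $f$. The fibers at the other closed points are generated by one element, so they are complete intersections as well. Hence $I$ is finite syntomic. By Proposition~\ref{prop:duality}, $\eta$ corresponds to a generator $\theta$ of $\bigwedge^n(I/I^2)$ that reduces to $f_1\wedge\cdots\wedge f_n$. Proposition~\ref{prop:equations} now gives $F$ with $Q_F=Q$ and $\bar F=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
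Suppose that $F$ is a homotopy lifting $f$. By Harder's theorem, $\Phi_{\eta_F}\cong W\otimes_kk[t]$ for some $W$, and Proposition~\ref{prop:duality} gives (2). The converse and the last assertion are Proposition~\ref{prop:lift}.
\end{proof}

\subsection{Normal forms}
Let $a_1,\ldots,a_d\in k^\times$. Define polynomials in $x_1$ by
\[p_0=1,\qquad p_1=x_1,\qquad p_{i+1}=x_1p_i-\frac{a_i}{a_{i+1}}\,p_{i-1}\quad(1\leq i<d),\]
and put
\[\nu(a_1,\ldots,a_d):=\bigl(p_d(x_1),\ a_d\,p_{d-1}(x_1)\,x_2,\ x_3,\ldots,x_n\bigr).\]

\begin{lemma}\label{lem:normal}
The row $\nu(a_1,\ldots,a_d)$ is a system with B\'ezoutian form $\gw{a_1,\ldots,a_d}$.
\end{lemma}
\begin{proof}
The recurrence shows that $p_d$ and $p_{d-1}$ are coprime, so the quotient algebra is $k[x_1]/(p_d)$. Put
\[D_i=\frac{p_i(X_1)p_{i-1}(Y_1)-p_{i-1}(X_1)p_i(Y_1)}{X_1-Y_1}.\]
The B\'ezoutian is $a_d\,p_{d-1}(Y_1)\,(p_d(X_1)-p_d(Y_1))/(X_1-Y_1)$, which is congruent to $a_dD_d$ modulo $p_d(Y_1)$. We have $D_1=1$ and $a_{i+1}D_{i+1}=a_{i+1}p_i(X_1)p_i(Y_1)+a_iD_i$. This gives the Christoffel--Darboux identity
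\[a_dD_d=\sum_{i=1}^da_i\,p_{i-1}(X_1)\,p_{i-1}(Y_1).\]
The lemma follows on using the basis $p_0,\ldots,p_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\pi=t(t-1)$, and regard the pair $(f,g)$ as one system over $k[t]/(\pi)=k\times k$. If $k$ is perfect of characteristic $2$, then the rank gives $\GW(k)\cong\mathbb{Z}$. If $\Char k\neq2$, then forms are diagonalizable, and forms with the same class are isometric by Witt cancellation. Part (3) now follows from Lemma~\ref{lem:normal}, with $(1,0,\ldots,0)$ representing the zero class. For $d\geq2$, part (1) follows from Theorem~\ref{thm:interpolation} when $\Char k\neq2$, and from Proposition~\ref{prop:lift}(b) when $\Char k=2$.

If $d=0$, then $f$ and $g$ are unimodular rows. By Quillen--Suslin, they are the first rows of matrices in $\SL_n(k[x])$. Lift this pair of matrices by Lemma~\ref{lem:SL}. The first row of the lift joins $f$ to $g$.

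Finally, let $d=1$. A homotopy $F$ of rank $1$ has $Q_F=k[t]$. Its Jacobian determinant is a unit of $Q_F$, and hence constant. Conversely, suppose that $f$ and $g$ have Jacobian determinant $c$ at their zeros $z_f,z_g\in k^n$. Let $z(t)=(1-t)z_f+tz_g$. Then Proposition~\ref{prop:equations} applies to the ideal generated by the $x_i-z_i(t)$, with $\theta=c\,(x_1-z_1(t))\wedge\cdots\wedge(x_n-z_n(t))$.
\end{proof}

\begin{remark}
In the construction of homotopies, the hypothesis on $k$ is needed only for the isometry \eqref{eq:isometry}. In characteristic $2$, a unimodular form over $k[[t]]$ need not be constant, and we used perfectness to find a deformation whose form is. We do not know whether Theorem~\ref{thm:main} holds over imperfect fields of characteristic $2$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Fix $n,d\geq2$. Theorem~\ref{thm:main} gives the following lists of homotopy classes of systems of rank $d$.
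\begin{itemize}
\item Over an algebraically closed field, or a perfect field of characteristic $2$, there is one class.
\item Over a finite field of odd order there are two classes, distinguished by the discriminant of the B\'ezoutian.
\item Over $\mathbb{R}$ there are $d+1$ classes. They are distinguished by the signature, which is the sum of the local Brouwer degrees at the real zeros \cite{EL}.
\end{itemize}
Over a number field, one can decide whether two systems are homotopic by computing their B\'ezoutians as in \cite[\S5.1]{BMP} and applying the Hasse--Minkowski theorem.
\end{example}

\begin{example}
Two systems whose degrees are computed in \cite[\S7]{BMP} can now be identified up to homotopy. Let $\Char k\neq2$, and let $a,b\in k^\times$ with $a/b$ not a square. The system $((x_1-1)x_1x_2,\ ax_1^2-bx_2^2)$ has degree $3\HH$, so it is joined to $(x_1^6,x_2)$. Over $\mathbb{F}_p(s)$ with $p$ odd, the system $(x_1^p-s,\ x_1x_2)$ has degree $\gw{s}+\frac{p-1}{2}\HH$, so it is joined to $(sx_1^p,x_2)$. The second homotopy connects an inseparable point to a non-reduced rational point.
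\end{example}

\begin{example}
In one variable, $x^2$ and $\lambda x^2$ are not homotopic for $\lambda\neq1$, either as systems or as pointed rational functions, since their resultants differ. This invariant disappears in two variables. Let $f=(x_1^2,x_2)$ and $\lambda\in k^\times$. Choose $M\in\SL_2(k[t])$ with $M(0)=1$ and $M(1)=\operatorname{diag}(\lambda,\lambda^{-1})$. Then $f(xM)M^{-1}$ joins $f$ to $(\lambda x_1^2,x_2)$. The shears at the end of the proof of Proposition~\ref{prop:transitive} play the same role for a general system.
\end{example}

\section{Application: naive homotopy classes of maps of motivic spheres}\label{sec:spheres}
Let $\Char k\neq2$. The pointed Nisnevich sheaves $(\PP^1)^{\wedge n}$ and $\A^n/(\A^n\smallsetminus0)$ are two models of the same motivic sphere. For $n\geq2$, Morel's degree identifies the $\A^1$-homotopy classes of maps between them with $\GW(k)$ \cite{Morel}. Let
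\[\mathcal{N}_n(k):=\bigl[(\PP^1)^{\wedge n},\ \A^n/(\A^n\smallsetminus0)\bigr]^{\mathrm N}\]
be the set of pointed morphisms of sheaves, modulo chains of homotopies parametrized by $\A^1$.

By Voevodsky's lemma (see \cite[\S3]{GP} or \cite[Appendix~A]{EHKSY}), such a morphism is a triple $(Z,U,\varphi)$, taken up to refinement of $U$. Here $Z\subset\A^n_k$ is a finite closed subset, $U$ is an \'etale neighborhood of $Z$, and $\varphi:U\to\A^n$ has zero set $Z$. A homotopy is a triple of the same kind in $\A^n_{k[t]}$, with $Z$ finite over $k[t]$. A system $f$ defines the triple $(V(f),\A^n,f)$, whose degree is $\beta_f$ by \cite{BMP}.

\begin{theorem}\label{thm:spheres}
Let $\Char k\neq2$ and $n\geq2$. Homotopy classes of systems are in bijection with $\mathcal N_n(k)$. Consequently,
\[\mathcal N_n(k)\cong\{0\}\ \sqcup\ k^\times\ \sqcup\ \coprod_{d\geq2}\bigl\{\text{isometry classes of non-degenerate forms of rank }d\bigr\}.\]
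This set has a commutative monoid structure for which the degree $\mathcal N_n(k)\to\GW(k)$ is a group completion.
\end{theorem}
\begin{proof}
Let $(Z,U,\varphi)$ be a triple over $R=k$ or $R=k[t]$. The map $U\to\A^n_R$ is an isomorphism on formal neighborhoods of $Z$. So the zero scheme of $\varphi$ is defined by a finite syntomic ideal $I\subset R[x]$, and $\varphi$ gives a basis of $I/I^2$. By Proposition~\ref{prop:duality}, the triple determines a dualizing form $\eta$, compatibly with base change. By Harder's theorem, the isometry class of $\Phi_\eta$ is constant along homotopies. In rank $1$, the unit $\eta(1)$ is also constant, and for a system it is the inverse of the Jacobian determinant at the zero. Theorem~\ref{thm:main} now shows that two systems with the same class in $\mathcal N_n(k)$ are joined by a homotopy.

For surjectivity, let $(Z,U,\varphi)$ be a triple over $k$. If $Z$ is empty, it comes from the system $(1,0,\ldots,0)$. Otherwise, apply Proposition~\ref{prop:equations} with $\pi=1$ to the ideal $I[t]$, and then set $t=0$. This gives a system $f$ that generates $I$ and has the same wedge product as $\varphi$. The two bases of $I/I^2$ differ by a product of elementary matrices over $k[x]/I$. Lifting these matrices to $k[x]$, we may assume that $f\equiv\varphi\bmod I^2$. By Nakayama's lemma, the zero set of $(1-t)\varphi+tf$ on $U\times\A^1$ is then the disjoint union of $Z\times\A^1$ and a closed set. Removing that closed set gives a homotopy from $(Z,U,\varphi)$ to the triple of $f$.

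The description of $\mathcal N_n(k)$ now follows from Theorem~\ref{thm:main}. Let the class of rank $0$ be the identity element, and define the sum of two classes of positive rank by the orthogonal sum of their forms. The degree is then a homomorphism whose image generates $\GW(k)$. Two classes of the same degree become equal after adding any class of positive rank, so this homomorphism is a group completion.
\end{proof}

In particular, adding a variable gives a bijection $\mathcal N_n(k)\to\mathcal N_{n+1}(k)$ for every $n\geq2$. The naive homotopy classes therefore stabilize in the same dimension as the $\A^1$-homotopy classes in Morel's theorem.

\end{document}
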